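# A short proof of the Orellana–Zabrocki product rules for symmetric group characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orellana and Zabrocki showed that lattice multiset tableaux count the coefficients of four families of products in the irreducible character basis $\tilde s_\lambda$. We prove all four rules at once, using only Frobenius's character formula, the tableau formula for Schur functions, and one sign-reversing involution.

## 1. The theorem

For a symmetric function $f$ and $\sigma\in S_n$, let $f(\sigma)$ be the value of $f$ at the eigenvalues of the permutation matrix of $\sigma$. Write $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. The bases $\tilde s_\lambda$ and $\tilde h_\mu$ of [OZ21] are characterized by their values for all large $n$:

- $\tilde s_\lambda(\sigma)$ is the irreducible character value $\chi^{\lambda[n]}(\sigma)$.
- $\tilde h_\mu(\sigma)$ is the number of $\sigma$-invariant colourings of $\{1,\dots,n\}$ that use colour $i\ge1$ exactly $\mu_i$ times and colour $0$ for the remaining points.

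For a composition $\alpha$, put $\tilde h_\alpha=\tilde h_{\mathrm{sort}(\alpha)}$. The appendix derives these descriptions from the recursive definition used in [OZ19].

Fix partitions $\gamma$ and $\lambda=(\lambda_1,\dots,\lambda_\ell)$ and a composition $\alpha=(\alpha_1,\dots,\alpha_k)$.

**Labels.** A *label* consists of a multiset $S$ of unbarred letters $1,\dots,k$ and at most one barred letter from $\bar1,\dots,\bar\ell$. We write it as $(S,j)$ if the barred letter is $\bar j$, and as $(S,0)$ if there is none.

Labels are compared in reverse lexicographic order, based on $\bar1<\bar2<\dots<1<2<\cdots$. That is, we list the letters in decreasing order and compare the lists as in a dictionary. Equivalently, we compare $S$ first and then $j$. The empty label is the smallest.

**Tableaux.** We use French notation, so the first row is at the bottom. A *multiset tableau* is a column-strict filling of $(r,\gamma)/(\gamma_1)$, for any $r\ge\gamma_1$, by nonempty labels, with no label $\{\bar j\}$ in the first row.

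The first row shares no column with the other rows. So such a tableau consists of a column-strict *body* of shape $\gamma$ and an independent, weakly increasing *first row* of any length.

**Words.** Order the cells that contain a barred letter by increasing $S$, then by rows from bottom to top, then from right to left. Their values $j$, in this order, form the *word* of the tableau. The tableau is *lattice* if every prefix of its word has at least as many letters $j$ as letters $j+1$, for every $j\geq 1$.

**Theorem** (Orellana–Zabrocki [OZ19]). *In each case below, the coefficient of $\tilde s_\gamma$ in $f\tilde s_\lambda$ is the number of lattice multiset tableaux with body of shape $\gamma$, barred content $\lambda$ and unbarred content $\alpha$ that satisfy the stated condition.*

| | $f$ | condition |
|---|---|---|
| (a) | $h_{\alpha_1}\cdots h_{\alpha_k}$ | none |
| (b) | $\tilde h_{\alpha_1}\cdots\tilde h_{\alpha_k}$ | all labels are sets |
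| (c) | $\tilde s_{\alpha_1}\cdots\tilde s_{\alpha_k}$ | all labels are sets, and those in the first row have size at least 2 |
| (d) | $\tilde h_\alpha$ | each label has at most one unbarred letter |

Parts (a)–(c) are the three main theorems of [OZ19, §3], and (d) is the theorem of [OZ19, §4].

## 2. Previous work and what is new

The only earlier proof of the full theorem that I know is the original one [OZ19, §§4–5]. It has five stages:

1. Quote a formula expressing the coefficient in (d) through products of iterated Littlewood–Richardson coefficients.
2. Interpret these products by induction as counting sequences of skew tableaux, using two forms of the Littlewood–Richardson rule and jeu de taquin.
3. Convert the sequences bijectively into multiset tableaux, which proves (d).
4. Deduce (a) and (b) from two expansions over multiset partitions, quoted from earlier work.
5. Deduce (c) from (b) by inclusion–exclusion.

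Short arguments are known for (a) when $\lambda=\varnothing$, where there are no barred letters and no lattice condition. That case appears in [OZ21] and [Ha]. Its generating function goes back to Littlewood [Li]; see also [ST, NPS, Th]. Rules for a single two-row factor, in terms of different objects, are given in [BO] and, with no stability assumption, in [LP].

**What is new** is a direct proof that treats (a)–(d) simultaneously. We regard labels as monomials, barred letters included, and evaluate one Schur function at these monomials. Its terms are already tableaux filled with labels. The Vandermonde product in Frobenius's formula splits into two factors. One imposes the first-row condition and the other imposes the lattice condition.

The proof does not use the Littlewood–Richardson rule, jeu de taquin, any Kronecker product formula, expansions over multiset partitions, or any lemma of [OZ19]. It also covers mixed products (Section 4).

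The individual tools are classical. Evaluating a Schur function on a product of alphabets is a standard approach to Kronecker coefficients; see [Ro]. For (a) with $\lambda=\varnothing$, the series (5) below appears in [Th]. Step 3 adapts the Bender–Knuth involution [BK] in the manner of the short proofs of the Littlewood–Richardson rule [Ga, RS, St], and we prove it in full.

## 3. The proof

For a set $Z$ of monomials and $\sigma\in S_n$, put
$$p_\sigma(Z)=\prod_{C\text{ cycle of }\sigma}\ \sum_{z\in Z}z^{|C|}.$$
This enumerates the $\sigma$-invariant maps $\{1,\dots,n\}\to Z$, each weighted by the product of its values. If $Z$ and $Z'$ involve disjoint variables, then $p_\sigma(Z)p_\sigma(Z')=p_\sigma(ZZ')$, where $ZZ'=\{zz':z\in Z,\ z'\in Z'\}$.

We use two textbook forms of Frobenius's formula, for a partition $\nu$ of $n$. See [FH, (4.10)] and [Ma, I.5 and I.7].

**(F1)** If $\nu=(\nu_0,\dots,\nu_\ell)$, then $\chi^\nu(\sigma)$ is the coefficient of $\prod_i y_i^{\nu_i+\ell-i}$ in
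$$p_\sigma(y_0,\dots,y_\ell)\prod_{0\le i<j\le\ell}(y_i-y_j).$$

**(F2)** We have $\frac1{n!}\sum_{\sigma}\chi^\nu(\sigma)p_\sigma(Z)=s_\nu(Z)$. For any total order on $Z$, this Schur function enumerates the column-strict tableaux of shape $\nu$ with entries in $Z$, each weighted by the product of its entries.

For $\eta\in\mathbb N^\ell$, let $a_\eta=\sum_{w\in S_\ell}\operatorname{sgn}(w)\,w(y_1^{\eta_1}\cdots y_\ell^{\eta_\ell})$. Put $\delta=(\ell-1,\dots,1,0)$, so that $a_\delta=\prod_{1\le i<j\le\ell}(y_i-y_j)$.

### Step 1. The coefficient comes from one Schur function

The polynomial in (F1) is homogeneous, so we may set $y_0=1$. For large $n$ this gives
$$\tilde s_\lambda(\sigma)=[y^{\lambda+\delta}]\ a_\delta\;p_\sigma(1,y_1,\dots,y_\ell)\prod_{j=1}^\ell(1-y_j).\tag{1}$$
In each case of the theorem we also have
$$f(\sigma)=[x^\alpha]\ p_\sigma(A)\prod_{z\in B}(1-z),\tag{2}$$
where $A$ and $B$ are the following sets of monomials in $x_1,\dots,x_k$. Note that always $1\in A$.

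| | $A$ | $B$ |
|---|---|---|
| (a) | all monomials | $\varnothing$ |
| (b) | squarefree monomials | $\varnothing$ |
| (c) | squarefree monomials | $\{x_1,\dots,x_k\}$ |
| (d) | $\{1,x_1,\dots,x_k\}$ | $\varnothing$ |

In case (d), formula (2) restates the description of $\tilde h_\alpha$. In the other cases, multiply $k$ copies of the appropriate one-variable formula:
$$h_m(\sigma)=[x^m]\,p_\sigma(1,x,x^2,\dots),$$
$$\tilde h_m(\sigma)=[x^m]\,p_\sigma(1,x),\qquad \tilde s_m(\sigma)=[x^m]\,p_\sigma(1,x)(1-x).$$
The first holds because $\sum_m h_m(\sigma)x^m=\det(1-x\sigma)^{-1}=\prod_C(1-x^{|C|})^{-1}$. The second is case (d) with $k=1$, and the third is (1) with $\ell=1$.

Put
$$L=A\cdot\{1,y_1,\dots,y_\ell\},\qquad L^+=L\setminus\{1\},\qquad E=B\cup\{y_1,\dots,y_\ell\}\subseteq L^+.$$
Identify labels with monomials through $i\mapsto x_i$ and $\bar j\mapsto y_j$, and order $L$ accordingly. In all four cases, **$L^+$ is the set of permitted labels, and $E$ is the set of those excluded from the first row.** Call a multiset tableau with body of shape $\gamma$ *allowed* if it obeys these two restrictions.

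Let $N$ be the coefficient of $\tilde s_\gamma$ in $f\tilde s_\lambda$. By orthogonality of characters, for large $n$,
$$N=\frac1{n!}\sum_{\sigma\in S_n}\chi^{\gamma[n]}(\sigma)f(\sigma)\tilde s_\lambda(\sigma).$$
Substituting (1) and (2) and applying (F2), we get
$$N=[x^\alpha y^{\lambda+\delta}]\ a_\delta\; s_{\gamma[n]}(L)\prod_{z\in E}(1-z).\tag{3}$$

### Step 2. The first row detaches

Since $a_\delta$ is homogeneous of degree $|\delta|$, only terms of $s_{\gamma[n]}(L)$ of degree at most $d=|\alpha|+|\lambda|$ matter in (3). Take $n\ge|\gamma|+\gamma_1+d$.

A tableau contributing such a term has at most $d$ nonempty labels. Its empty labels all lie in the first row, which therefore begins with at least $\gamma_1$ of them. Deleting them leaves a column-strict body of shape $\gamma$ and a weakly increasing row, both with labels in $L^+$. Conversely, every such pair of degree at most $d$ arises exactly once: pad the row on the left with empty labels. Hence, in degrees at most $d$,
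$$s_{\gamma[n]}(L)=s_\gamma(L^+)\prod_{z\in L^+}\frac1{1-z}.\tag{4}$$
Multiplying by $\prod_{z\in E}(1-z)$ turns the right side into
$$s_\gamma(L^+)\prod_{z\in L^+\setminus E}\frac1{1-z}.\tag{5}$$
This is the generating function of the allowed tableaux. It is symmetric in $y_1,\dots,y_\ell$, because permuting these variables preserves $L^+$ and $E$.

Let $\mathcal T$ be the finite set of allowed tableaux with unbarred content $\alpha$ and $|\lambda|$ barred letters in all. Let $\operatorname{wt}T\in\mathbb N^\ell$ be the barred content of $T$. We have shown that $G=\sum_{T\in\mathcal T}y^{\operatorname{wt}T}$ is symmetric and that $N=[y^{\lambda+\delta}]\,a_\delta G$. By symmetry, $a_\delta G=\sum_w\operatorname{sgn}(w)\,w(y^\delta G)$, so
$$N=[y^{\lambda+\delta}]\sum_{T\in\mathcal T}a_{\delta+\operatorname{wt}T}.\tag{6}$$

### Step 3. The non-lattice tableaux cancel

Let $T\in\mathcal T$ be non-lattice, and take the shortest prefix of its word that violates the lattice condition. This prefix ends at a cell $c$ with some letter $j+1$, where $j\ge1$, and it has exactly one more $j+1$ than $j$. Call its cells the *head*, and call the other cells with a barred letter the *tail*.

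For this $j$, a *domino* is a cell labelled $(S,j)$ together with a cell labelled $(S,j+1)$ directly above it, for any $S$. Dominoes lie in the body, which has partition shape. They have the following property.

> $(*)$ Every $(S,j+1)$ to the right of a domino's upper cell in the same row belongs to a domino. So does every $(S,j)$ to the left of its lower cell in the same row.

Indeed, the label below such an $(S,j+1)$ is at least $(S,j)$ by the row condition, and less than $(S,j+1)$ by the column condition. These two labels are consecutive in the order, so it equals $(S,j)$. Likewise, the label above such an $(S,j)$ is greater than $(S,j)$ and at most $(S,j+1)$.

**No domino is split between head and tail.** Suppose one is. Its lower cell $u$ is read before its upper cell $v$, so $c$ is read between them. Thus $c$ is labelled $(S,j+1)$, and it lies either to the left of $u$ or to the right of $v$, in the same row. Rows weakly increase, so it lies to the right of $v$.

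Consider the final segment of the head that starts at the rightmost $(S,j)$ in the row of $u$. Every $j+1$ in this segment lies to the right of $v$ in its row. By $(*)$ it has a $j$ directly below it, and that $j$ is also in the segment. So the segment has at least as many letters $j$ as letters $j+1$. Removing it from the head leaves a shorter violating prefix, a contradiction.

**The involution.** Call a tail cell *free* if its letter is $j$ or $j+1$ and it lies in no domino. For a fixed row and a fixed $S$, the cells labelled $(S,j)$ or $(S,j+1)$ form a consecutive run. Within this run:

- By $(*)$, the domino cells are some $(S,j)$'s at the left end and some $(S,j+1)$'s at the right end.
- If both head and tail cells occur, then the head cells are $c$ and the $(S,j+1)$'s to its right.

So the free cells of the run, if any, are consecutive. The run has only $(S,j)$'s to their left and only $(S,j+1)$'s to their right. Relabel the free cells by
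$$(S,j)^q\,(S,j+1)^r\ \longmapsto\ (S,j)^r\,(S,j+1)^q.$$
Do this in every run, and call the result $T'$.

Rows still weakly increase. Columns still strictly increase, because a free cell is the only cell in its column with either of the consecutive labels $(S,j)$ and $(S,j+1)$. Only the values of barred letters have changed, so $T'\in\mathcal T$.

The reading order of the cells and the labels in the head are unchanged. Hence $T'$ is non-lattice, with the same head and the same $j$. It also has the same dominoes and free cells, so $T''=T$.

**The sign.** No domino is split, so the dominoes contribute equally many letters $j$ and $j+1$ to the tail. Hence $T\mapsto T'$ exchanges the numbers of these two letters in the tail. The head has one more $j+1$ than $j$, while $\delta_j=\delta_{j+1}+1$. Therefore $\delta+\operatorname{wt}T'$ is $\delta+\operatorname{wt}T$ with coordinates $j$ and $j+1$ exchanged, and
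$$a_{\delta+\operatorname{wt}T'}=-a_{\delta+\operatorname{wt}T}.$$
The sum over non-lattice tableaux in (6) thus equals its own negative, and is zero.

If $T$ is lattice, then $\operatorname{wt}T$ is a partition, so $\delta+\operatorname{wt}T$ is strictly decreasing. The coefficient of $y^{\lambda+\delta}$ in $a_{\delta+\operatorname{wt}T}$ is then $1$ if $\operatorname{wt}T=\lambda$, and $0$ otherwise. By (6), $N$ is the number of allowed lattice tableaux with barred content $\lambda$ and unbarred content $\alpha$. This proves (a)–(d). $\blacksquare$

## 4. An example and an extension

**Example.** Take $f=\tilde s_1$, $\lambda=(1,1)$ and $\gamma=(2)$. Then $\mathcal T$ has four elements. Each has an empty first row and a body with labels $\{\bar i\},\{\bar j,1\}$, where $i,j\in\{1,2\}$. The word is $ij$. The involution pairs the words $21$ and $22$, whose contributions $a_{(2,1)}$ and $a_{(1,2)}$ cancel. Of the lattice words $11$ and $12$, only the second has content $\lambda$. So $\tilde s_2$ occurs once in $\tilde s_1\tilde s_{11}$.

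The proof uses nothing about $f$ except a formula (2) with $1\in A$ and $B\subseteq A\setminus\{1\}$. Formulas of this kind in disjoint variables can be multiplied: take the product of the sets $A$ and the union of the sets $B$. This proves a common generalization of (a)–(d).

**Corollary.** *Let $f$ be any product of factors of the forms $h_m$, $\tilde s_m$ and $\tilde h_\beta$. Give each part of each index its own unbarred letter, and let $\alpha$ list these parts. The coefficient of $\tilde s_\gamma$ in $f\tilde s_\lambda$ is the number of lattice multiset tableaux with body of shape $\gamma$, barred content $\lambda$ and unbarred content $\alpha$ such that:*

1. *each label contains at most one letter, counted with multiplicity, from each factor $\tilde s_m$ or $\tilde h_\beta$;*
2. *if $i$ is the letter of a factor $\tilde s_m$, then the label $\{i\}$ does not occur in the first row.*

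## Appendix. Agreement with the recursive definition

In [OZ19] the two bases are introduced through the unitriangular systems
$$h_\mu=\sum_\pi\tilde h_{\tilde m(\pi)},\qquad\qquad \tilde h_\mu=\sum_{|\nu|\le|\mu|}K_{\nu[n],\mu[n]}\,\tilde s_\nu\quad(n\ge2|\mu|).$$
Here $K$ denotes Kostka numbers, $\pi$ runs over the multiset partitions of the multiset $\{1^{\mu_1},2^{\mu_2},\dots\}$, and $\tilde m(\pi)$ lists the multiplicities of the distinct parts of $\pi$. We check that these bases have the values stated in Section 1, a fact due to [OZ21].

Case (a) of (2) involves neither basis. It says that $h_\mu(\sigma)$ counts the $\sigma$-invariant maps from $\{1,\dots,n\}$ to monomials whose values have product $x^\mu$. Group these maps by the multiset $\pi$ of their values other than $1$. The maps with a given $\pi$ are the invariant colourings with colour multiplicities $\tilde m(\pi)$.

So the colouring counts satisfy the first system evaluated at $\sigma$, and by unitriangularity they are the values of the $\tilde h_\mu$. By Young's rule, the colouring count for $\mu$ equals $\sum_{|\nu|\le|\mu|}K_{\nu[n],\mu[n]}\chi^{\nu[n]}(\sigma)$. Unitriangularity of the second system now gives $\tilde s_\nu(\sigma)=\chi^{\nu[n]}(\sigma)$ for $n\ge2|\nu|$.
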